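# A short proof of the (B) and Gardner–Zvavitch inequalities for rotationally invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero-Erausquin and Rotem proved the strong (B) inequality and the dimensional Brunn–Minkowski inequality for a class of rotationally invariant measures containing all the log-concave ones. We give a short proof of both, in the same generality. Their key weighted Poincaré inequality turns out to be the second derivative of the isodiametric inequality. One integration-by-parts identity then gives a Prékopa-type theorem, which contains the (B) inequality and yields the Brunn–Minkowski inequality by scaling.

## 1. Introduction

Throughout, $w:(0,\infty)\to(-\infty,\infty]$ is nondecreasing, $s\mapsto w(e^s)$ is convex, and
$$d\mu=e^{-w(|x|)}\,dx\quad\text{on }\mathbb R^n .$$
The measure $\mu$ need not be finite or log-concave. A symmetric convex body is a compact convex set $K=-K$ with nonempty interior. A function $Z$ with values in $[0,\infty]$ is log-concave if
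$$Z((1-\lambda)t_0+\lambda t_1)\ge Z(t_0)^{1-\lambda}Z(t_1)^\lambda$$
whenever $0<\lambda<1$ and $Z(t_0),Z(t_1)>0$. This property passes to pointwise limits.

**Theorem 1** (Cordero-Erausquin and Rotem [CR]). *Let $K,L\subset\mathbb R^n$ be symmetric convex bodies and let $A$ be a symmetric matrix.*

*(a) The function $t\mapsto\mu(e^{tA}K)$ is log-concave on $\mathbb R$. So is $t\mapsto\int e^{-v(e^{tA}x)}d\mu(x)$, for every even convex $v:\mathbb R^n\to(-\infty,\infty]$.*

*(b) For $0\le\lambda\le1$,*
$$\mu((1-\lambda)K+\lambda L)^{1/n}\ge(1-\lambda)\mu(K)^{1/n}+\lambda\mu(L)^{1/n}.$$

We deduce both parts from one statement.

**Theorem 2.** *Let $V:\mathbb R\times\mathbb R^n\to(-\infty,\infty]$ be convex and lower semicontinuous, with $V(t,-x)=V(t,x)$, and let $A$ be a symmetric matrix. Then*
$$Z(t)=\int_{\mathbb R^n}e^{-V(t,x)-w(|e^{tA}x|)}\,dx$$
*is log-concave on $\mathbb R$.*

### Previous proofs

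For the Gaussian measure, (a) was proved in [CFM]; an earlier argument of Brascamp and Lieb is described in [CE]. The Gaussian case of (b) was proved in [EM], building on [KL].

The proof of Theorem 1 in [CR] has three parts.

1. A weighted Poincaré inequality for odd functions is proved in polar coordinates. The radial part is a Hardy-type inequality. The spherical part is a boundary Poincaré inequality of Kolesnikov and Milman [KM], which comes from Reilly's formula or from the second variation of the measure of a convex body.
2. Part (a) follows by the $L^2$ method, through an improved Brascamp–Lieb inequality.
3. Part (b) is proved separately. It uses a decomposition from [EM] and the criterion of [KL], which rests on a Neumann problem and Reilly's formula.

The recent anisotropic extensions [CLR, AKU] follow the same plan. Cordero-Erausquin and Eskenazis [CE] treat (b) and the scalar case of (a) through weighted marginals. Their Theorem 4 contains the case of Theorem 2 in which $V$ is smooth and $A$ is scalar. They take the spectral inequality of [CR] as an input, and their proof of (b) again uses a boundary value problem.

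Two recent preprints announce much stronger related results. The logarithmic Brunn–Minkowski inequality [O] gives, by [S, LMNZ], part (b) and the scalar case of (a) for log-concave $\mu$. The weighted Santaló inequality [W], applied to ellipsoids, is the midpoint form of (a) for the uniform measure on a ball. I use neither preprint and have not examined their proofs. The comparison below is with the direct proofs of Theorem 1.

### What is new

- **Part 1 is replaced by an elementary argument** (Section 2): among sets of a given diameter, the centered ball maximizes every even log-concave measure, and we differentiate this fact twice. No polar coordinates, Hardy inequality, analysis on the sphere or curvature are needed.
- **Part 3 is replaced by a rescaling** (Section 4). This is possible because the $L^2$ argument for (a) allows $V$ to depend on $t$ at no extra cost.

Thus no boundary integral or boundary value problem appears anywhere.

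Several ideas are borrowed. The use of a Poincaré inequality with weight $w'(|x|)/|x|$ is from [CR]. Linearizing Brunn–Minkowski inequalities to obtain Poincaré inequalities goes back to [BL, Col]. The $L^2$ argument in Section 3 is the standard one of [CFM, C, CE], and we prove it in full. The rescaling is the device of [LMNZ]; see [A] for a related Gaussian argument.

Beyond elementary analysis we use two classical facts.

- **Prékopa's inequality** [P]. If a measure $m$ has a log-concave density, then $m\big(\frac{S+T}2\big)\ge\sqrt{m(S)m(T)}$ for all convex sets $S,T$.
- **Weyl's lemma** (interior elliptic regularity). If $U$ is smooth on $\mathbb R^n$, then every distributional solution $p$ of $\operatorname{div}(e^{-U}\nabla p)=0$ is smooth.

## 2. The Poincaré inequality from the isodiametric inequality

**Lemma 3.** *Let $m$ be a measure on $\mathbb R^n$ with an even log-concave density and $\int(1+|x|^2)\,dm<\infty$. Let $\varphi:[0,\infty)\to[0,\infty)$ be $C^1$, with $\varphi$ and $\varphi'$ bounded. Then for every odd $h\in C_c^\infty(\mathbb R^n)$,*
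$$-\int\varphi'\big(\tfrac12|x|^2\big)\,h^2\,dm\le\int\varphi\big(\tfrac12|x|^2\big)\,|\nabla h|^2\,dm .$$

*Proof.* Fix $\varepsilon>0$ and put
$$N(t,x)=\tfrac12|x|^2+t\,h(x)+\tfrac12t^2\big(|\nabla h(x)|^2+\varepsilon\big).$$
The Hessian of $N$ at $(0,x)$ is the quadratic form
$$(\tau,\xi)\mapsto|\xi+\tau\nabla h(x)|^2+\varepsilon\tau^2,$$
which is positive definite uniformly in $x$. The Hessian at $(t,x)$ differs from it by $O(|t|)$, also uniformly in $x$. So $N$ is convex on some strip $|t|<\delta$, to which we now restrict. Since $h$ is odd, $N(-t,-x)=N(t,x)$. In particular $N\ge N(0,0)=0$.

Fix $t$ and $s\ge0$, and consider the convex set $S=\{x:N(t,x)\le s\}$. For $x,y\in S$,
$$N\Big(0,\frac{x-y}2\Big)\le\frac{N(t,x)+N(-t,-y)}2\le s .$$
Thus $\frac{S-S}2$ lies in the ball $\{N(0,\cdot)\le s\}$. By evenness of $m$ and Prékopa's inequality,
$$m\{N(t,\cdot)\le s\}=\sqrt{m(S)\,m(-S)}\le m\Big(\frac{S-S}2\Big)\le m\{N(0,\cdot)\le s\}.$$

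Let $G(r)=\int_0^r\varphi$. It follows that
$$J(t)=\int G(N(t,x))\,dm(x)=\int_0^\infty\varphi(s)\,m\{N(t,\cdot)>s\}\,ds$$
has a minimum at $t=0$. The hypotheses make $J$ finite and allow us to differentiate twice under the first integral. Hence
$$0\le J''(0)=\int\Big[\varphi'\big(\tfrac12|x|^2\big)h^2+\varphi\big(\tfrac12|x|^2\big)\big(|\nabla h|^2+\varepsilon\big)\Big]dm .$$
Let $\varepsilon\to0$. ∎

## 3. Proof of Theorem 2

Write $w(r)=g(r^2/2)$. In Steps 1–3 we assume that the data are *regular*, meaning that:

- $g$ is smooth and nonnegative on $[0,\infty)$, and $g',g''$ are bounded;
- $V$ is smooth, $V(t,x)\ge c|x|^2$ for some $c>0$, and the first and second derivatives of $V$ are $O(1+|x|)$.

Step 4 removes this assumption. The hypotheses on $w$ now read
$$g'(s)\ge0,\qquad s\,g''(s)+g'(s)\ge0. \tag{1}$$

Let $F=-\log Z$. It suffices to prove $F''(0)\ge0$. Indeed, the substitution $y=e^{t_0A}x$ turns $Z(t_0+t)$ into a constant times an integral of the same form, with the regular potential $V(t_0+t,e^{-t_0A}y)$.

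Put
$$\Psi(t,x)=V(t,x)+g\big(\tfrac12|e^{tA}x|^2\big),\qquad d\nu=\frac{e^{-\Psi(0,x)}}{Z(0)}\,dx,\qquad\rho(x)=g'\big(\tfrac12|x|^2\big).$$
Below, all derivatives of $\Psi$ are evaluated at $t=0$, and $\nabla$ acts on $x$. Regularity justifies differentiating under the integral, which gives
$$F''(0)=\int\Psi_{tt}\,d\nu-\int f^2\,d\nu,\qquad\text{where } f=\Psi_t-\int\Psi_t\,d\nu. \tag{2}$$
The function $f\in L^2(\nu)$ is smooth and even, and has mean zero.

**Step 1: a pointwise bound.** We claim that for all $x,\xi\in\mathbb R^n$,
$$\Psi_{tt}+2\langle\nabla\Psi_t,\xi\rangle+\langle\nabla^2\Psi\,\xi,\xi\rangle=\frac{d^2}{dt^2}\Big|_{t=0}\Psi(t,x+t\xi)\ \ge\ -\rho(x)|\xi|^2. \tag{3}$$
The contribution of $V$ is nonnegative by convexity. For the other term, let $q(t)=\frac12|e^{tA}(x+t\xi)|^2$ and $\eta=Ax+\xi$. Since $A$ is symmetric,
$$q'(0)=\langle x,\eta\rangle,\qquad q''(0)=|\eta|^2+\langle x,A^2x+2A\xi\rangle=2|\eta|^2-|\xi|^2 .$$
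With $g',g''$ evaluated at $\frac12|x|^2$, we obtain
$$(g\circ q)''(0)=\big[g''\langle x,\eta\rangle^2+2g'|\eta|^2\big]-\rho|\xi|^2 .$$
If $g''\ge0$, the bracket is nonnegative. Otherwise it is at least $(|x|^2g''+2g')|\eta|^2$, which is nonnegative by (1). This proves (3).

**Step 2: integration by parts.** Let $\mathcal Lu=\Delta u-\langle\nabla\Psi,\nabla u\rangle$. For $u\in C_c^\infty(\mathbb R^n)$,
$$\int f\,\mathcal Lu\,d\nu=-\int\langle\nabla f,\nabla u\rangle\,d\nu,$$
$$\int(\mathcal Lu)^2d\nu=\int\Big[\sum_i|\nabla\partial_iu|^2+\langle\nabla^2\Psi\,\nabla u,\nabla u\rangle\Big]d\nu .$$
The second identity follows by integrating by parts twice and using $\partial_i\mathcal Lu=\mathcal L\partial_iu-(\nabla^2\Psi\,\nabla u)_i$. Combining these identities with (2), and then applying (3) with $\xi=\nabla u(x)$, we get
$$
\begin{aligned}
F''(0)+\int(\mathcal Lu-f)^2d\nu
&=\int\Big[\Psi_{tt}+2\langle\nabla\Psi_t,\nabla u\rangle+\langle\nabla^2\Psi\,\nabla u,\nabla u\rangle+\sum_i|\nabla\partial_iu|^2\Big]d\nu\\
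&\ge\sum_i\int\big[|\nabla\partial_iu|^2-\rho\,(\partial_iu)^2\big]d\nu .
\end{aligned}
$$
If $u$ is even, each $\partial_iu$ is odd. Lemma 3, with $\varphi=e^{-g}$ and $dm=e^{-V(0,x)}dx$, shows that every term of the last sum is nonnegative. Therefore
$$F''(0)\ge-\int(\mathcal Lu-f)^2d\nu\qquad\text{for every even }u\in C_c^\infty(\mathbb R^n). \tag{4}$$

**Step 3: the right side of (4) can be made arbitrarily close to zero.** Suppose $p\in L^2(\nu)$ is orthogonal to $\mathcal L(C_c^\infty)$. By Weyl's lemma, $p$ is smooth and $\mathcal Lp=0$. For $\chi\in C_c^\infty$,
$$0=-\int\chi^2p\,\mathcal Lp\,d\nu=\int|\nabla(\chi p)|^2d\nu-\int p^2|\nabla\chi|^2d\nu .$$
Choose $\chi=1$ on $\{|x|\le R\}$ with $|\nabla\chi|\le1/R$ everywhere, and let $R\to\infty$. This gives $\nabla p=0$, so $p$ is constant.

Since $f$ is orthogonal to the constants, it is therefore a limit in $L^2(\nu)$ of functions $\mathcal Lu_k$ with $u_k\in C_c^\infty$. As $f$ and $\Psi(0,\cdot)$ are even, we may replace each $u_k$ by its even part. Now (4) gives $F''(0)\ge0$, which proves the theorem for regular data.

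**Step 4: approximation.** We may assume that neither $V$ nor $w$ is identically $+\infty$. The function $\psi(s)=w(e^s)$ is continuous, as a map into $(-\infty,\infty]$, except possibly at one point. Changing its value there does not affect $Z$, so we take $\psi$ lower semicontinuous.

Replace $V$ by $\max(V,-1/c)+c|x|^2$ and $w$ by $\max(w,-1/c)$. The resulting integrals increase to $Z(t)$ as $c\downarrow0$. After adding constants, it therefore suffices to prove log-concavity of
$$\int e^{-V(t,x)-c|x|^2-w(|e^{tA}x|)}dx,\qquad\text{where }V\ge0,\ w\ge0,\ c>0. \tag{5}$$

A lower semicontinuous convex function $H:\mathbb R^d\to[0,\infty]$, not identically $+\infty$, is the increasing limit of the $k$-Lipschitz convex functions $z\mapsto\inf_y\{H(z-y)+k|y|\}$. Convolve the $k$-th of these with a smooth radial probability density supported in the ball of radius $k^{-2}$. This changes it by at most $1/k$. We obtain smooth convex functions $H_k\ge0$, each with bounded first and second derivatives, such that $H_k\to H$ pointwise.

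Apply this to $V$ and to $\psi$. The functions $V_k$ are even in $x$, and the functions $\psi_k$ are nondecreasing. Set
$$g_k(s)=\psi_k\big(\tfrac12\log(2s+1/k)\big).$$
Then $g_k$ is nondecreasing, and $\tau\mapsto g_k(e^\tau)$ is convex, being a nondecreasing convex function of a convex function. So $g_k$ satisfies (1), and the pair $(V_k+c|x|^2,\ g_k)$ is regular.

For $0<r<r'$ and large $k$ we have $\psi_k(\log r)\le g_k(r^2/2)\le\psi_k(\log r')$. Hence $g_k(r^2/2)\to w(r)$ for all $r>0$ with at most one exception. By dominated convergence, with majorant $e^{-c|x|^2}$, the function (5) is a pointwise limit of log-concave functions. ∎

## 4. Proof of Theorem 1

**(a)** Changing $v$ on the boundary of its domain, which is a null set, we may assume that it is lower semicontinuous. We have
$$\int e^{-v(e^{tA}x)}d\mu(x)=e^{-t\operatorname{tr}A}\int e^{-v(y)-w(|e^{-tA}y|)}dy ,$$
and this is log-concave by Theorem 2. To obtain $\mu(e^{tA}K)$, take $e^{-v}=\mathbf 1_K$ and replace $A$ by $-A$.

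**(b)** We may assume $0<\lambda<1$. Since $w$ is nondecreasing, every Borel set $M$ satisfies
$$\mu(rM)=r^n\int_Me^{-w(r|x|)}dx\le r^n\mu(M)\qquad(r\ge1). \tag{6}$$
Any symmetric convex body lies in a dilate of any other. So by (6), if one of them has measure $0$, or measure $\infty$, then they all do, and (b) is trivial. We may thus assume that
$$a=\mu(K)^{1/n},\qquad b=\mu(L)^{1/n}$$
are positive and finite. For $0\le t\le1$ put
$$K_t=\frac{1-t}{a}K+\frac tbL,\qquad r_t=a^{1-t}b^t .$$
The set $C=\{(t,x):0\le t\le1,\ x\in aK_t\}$ is compact and convex, with symmetric sections. Apply Theorem 2 with $e^{-V}=\mathbf 1_C$ and $A=\log(b/a)\,\mathrm{Id}$. It shows that $\mu(r_tK_t)=(b/a)^{nt}Z(t)$ is log-concave on $[0,1]$. The values at the endpoints are $a^n$ and $b^n$, so
$$\mu(r_tK_t)\ge r_t^{\,n}\qquad(0\le t\le 1). \tag{7}$$

Let $M=(1-\lambda)K+\lambda L$ and $c=(1-\lambda)a+\lambda b$, and choose $t=\lambda b/c$. Then $K_t=M/c$. By the arithmetic–geometric mean inequality,
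$$\frac1{r_t}\le\frac{1-t}a+\frac tb=\frac1c ,$$
so $r_t/c\ge1$. Now (7) and (6) give
$$r_t^{\,n}\le\mu\Big(\frac{r_t}cM\Big)\le\Big(\frac{r_t}c\Big)^n\mu(M).$$
Thus $\mu(M)^{1/n}\ge c$, which is (b). ∎

## 5. The weighted Poincaré inequality in full generality

Although it was not needed above, Lemma 3 also recovers the general form of the weighted Poincaré inequality of [CR].

**Corollary 4** ([CR, Theorem 4]). *Let $\omega:(0,\infty)\to\mathbb R$ be $C^1$ and nondecreasing, let $v:\mathbb R^n\to(-\infty,\infty]$ be even and convex, and let $d\nu=e^{-\omega(|x|)-v(x)}dx$. Then every odd $h\in C^1(\mathbb R^n)$ satisfies*
$$\int\frac{\omega'(|x|)}{|x|}\,h^2\,d\nu\le\int|\nabla h|^2d\nu .$$

*Proof.* Take $dm=\mathbf 1_{\{|x|\le R\}}e^{-v}dx$, which is finite because $v\ge v(0)$. For $\delta>0$, let $\varphi(s)=e^{-\omega(\sqrt{2s+\delta})}$ on $[0,R^2/2]$, extended so as to satisfy the hypotheses of Lemma 3. On the ball of radius $R$, the function $h$ is a $C^1$ limit of odd functions in $C_c^\infty$, so the lemma applies to $h$.

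The right side of the lemma is at most $\int|\nabla h|^2d\nu$, since $\omega$ is nondecreasing. On the left side, $-\varphi'(|x|^2/2)$ is nonnegative and tends to $\frac{\omega'(|x|)}{|x|}e^{-\omega(|x|)}$ as $\delta\to0$, for $0<|x|\le R$. Apply Fatou's lemma and then let $R\to\infty$. ∎
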